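\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage{mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rk}{\mathbf{rk}}
\newcommand{\pos}{\mathbf{pos}}
\newcommand{\load}{\mathbf{load}}
\title{List Colorings by Common Independent Sets of Two Gammoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study list colorings in which every color class has to be a common
independent set of two matroids. We prove that lists of size $k$ suffice
whenever both matroids are gammoids and each of them can be partitioned into
$k$ independent sets. This extends Galvin's theorem and settles the gammoid
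case of a question of Kir\'aly, where the best previous bound was $2k-2$.
The proof gives an on-line polynomial-time algorithm, and it also extends the
local bound of Borodin, Kostochka, and Woodall to gammoids.
\end{abstract}

\section{Introduction}

The theorem of Galvin~\cite{Galvin95}, which solved the Dinitz problem, says
that the edges of a bipartite multigraph of maximum degree $k$ can be properly
colored from arbitrary lists of size $k$. Its proof is one of the best-known
applications of stable matchings~\cite{GaleS62}. Every vertex ranks its edges,
and the colors are processed one by one. Each color is given to a stable
matching of the uncolored edges whose lists contain it. Whenever an edge misses
a color of its list, one of the edges ranked above it disappears, and the
rankings are chosen so that this can happen at most $k-1$ times.

Galvin's theorem has been extended in two directions, and we pursue both.
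In the first one, matchings are replaced by common independent sets of two
matroids. In the second one, the lists are allowed to be shorter where the
instance is sparse, and they are revealed on-line.

For a matroid $\M$, let $\chi(\M)$ be the least number of independent sets that
cover its ground set. For two matroids $\M_1,\M_2$, let $\chi(\M_1,\M_2)$ be the
corresponding number for common independent sets, and let
$\chi_{\ell}(\M_1,\M_2)$ be its list version. Kir\'aly asked whether
$\chi_{\ell}(\M_1,\M_2)=\chi(\M_1,\M_2)$
(see \cite{BercziSY21,KiralyP10}). Seymour~\cite{Seymour98} had proved the
analogous equality for a single matroid. Kir\'aly and Pap~\cite{KiralyP10} gave
a positive answer for two transversal matroids, for two matroids of rank two,
and for the union of two arborescences. Guo~\cite{Guo24} gave a positive answer
for two partition matroids with arbitrary capacities. For general matroids,
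Berger and Guo~\cite{BergerG25} proved that
$\chi_{\ell}(\M_1,\M_2)\le\chi(\M_1)+\chi(\M_2)$, and Garami~\cite{Garami26}
recently found two matroids with $\chi(\M_1,\M_2)=2$ and
$\chi_{\ell}(\M_1,\M_2)=3$. Thus, the remaining problem is to find out for which
matroids Galvin's theorem survives. Related extensions concern balanced
colorings~\cite{FleinerF10} and supermodular colorings~\cite{IwataY18}.

A natural class to consider is that of gammoids, the matroids defined by
disjoint paths in directed graphs. It contains the partition, laminar, and
transversal matroids, the matroids of rank two, and the graphic matroids of
series-parallel graphs, and it is closed under minors and duality
(see \cite{BercziSY21,Oxley11}). Gammoids are strongly base orderable, so
$\chi(\M_1,\M_2)=\max\{\chi(\M_1),\chi(\M_2)\}$ for two gammoids by a theorem of
Davies and McDiarmid~\cite{DaviesM76}. If this number is $k\ge2$, then
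$\chi_{\ell}(\M_1,\M_2)\le 2k-2$ by a theorem of B\'erczi, Schwarcz, and
Yamaguchi~\cite{BercziSY21}. They replace each gammoid by a more restrictive
partition matroid, and they show that $2k-2$ is tight for such replacements.
To the best of our knowledge, Kir\'aly's question has been open even for two
laminar matroids.

In the second direction, Borodin, Kostochka, and Woodall~\cite{BorodinKW97}
proved that an edge $uv$ of a bipartite multigraph only needs a list of size
$\max\{\deg(u),\deg(v)\}$. Yokoi~\cite{Yokoi19} extended this bound to
supermodular colorings. On-line list coloring was introduced by
Schauz~\cite{Schauz09} and Zhu~\cite{Zhu09}. For a single matroid, lists of
varying sizes were treated by Laso\'n~\cite{Lason15}, and their on-line version
by Laso\'n and Lubawski~\cite{LasonL17}.

We answer Kir\'aly's question for gammoids. Any two loopless gammoids on the
same ground set satisfy
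\begin{equation*}
\chi_{\ell}(\M_1,\M_2)=\chi(\M_1,\M_2)=\max\{\chi(\M_1),\chi(\M_2)\}
\end{equation*}
(Theorem~\ref{theorem:main}). More strongly, an element $e$ only needs a list of
size $\max\{d_1(e),d_2(e)\}$, where $d_i(e)\le\chi(\M_i)$ measures the density
of $\M_i$ around $e$, and the coloring can be found on-line in polynomial time
(Theorem~\ref{theorem:local}). For the two partition matroids of a bipartite
multigraph, these are the bounds of \cite{Galvin95} and \cite{BorodinKW97}.
We do not settle the question for the larger class of strongly base orderable
matroids.

The obvious approach is to replace the stable matchings in Galvin's proof by
the stable common independent sets of Fleiner~\cite{Fleiner03}. With fixed
preferences, this fails. The matroid of rank two that consists of three
parallel pairs is covered by three independent sets. However, its least
preferred element is spanned by three disjoint sets of other elements, and so
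it may miss three colors.

Our proof instead has two steps. The first step, as in the work of
Kamiyama~\cite{Kamiyama26} on stable common independent sets with ties,
is the replacement of a matroid by the direct sum of the
minors determined by a sequence of ties. We define the
ties by a rounded form of the classical principal partition
(see \cite{Fujishige09}). This step is responsible for the local bound.
In the second step, each minor is expanded into a bipartite graph by the
construction of Ingleton and Piff~\cite{IngletonP73}, and stable matchings are
computed in the expanded graph with the rankings of \cite{BorodinKW97}.
These rankings are strict, so the existence test of \cite{Kamiyama26} is not
needed. The difficulty is that a matching of the expanded graph gives a common
independent set only if it covers certain prescribed vertices. The new
ingredient is a way of refilling the graph before each color, which forces
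every stable matching to cover these vertices (Lemma~\ref{lemma:key}).

\section{Preliminaries}

We write $[z]$ for $\{1,2,\dots,z\}$. Graphs are finite and may have parallel
edges. A matching \emph{covers} a set of vertices if each of these vertices is
an end of one of its edges, and it \emph{avoids} the set if none of them is.
Our matroid terminology follows \cite{Oxley11}.

Throughout the paper, $\M_1$ and $\M_2$ are loopless matroids on a non-empty
finite set $E$.

\begin{definition}
A map from $E$ to a set of colors is a \emph{coloring of $\M_1,\M_2$} if every
color class is independent in both matroids. The least number of colors in such
a coloring is $\chi(\M_1,\M_2)$. Given a finite list $L(e)$ of colors for each
$e\in E$, an \emph{$L$-coloring} is a coloring of $\M_1,\M_2$ in which every
element $e$ receives a color in $L(e)$. The least integer $k$ such that an
$L$-coloring exists whenever all the lists have size $k$ is
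$\chi_{\ell}(\M_1,\M_2)$.
\end{definition}

By considering identical lists, we see that
\begin{equation}\label{eq:trivial}
\chi_{\ell}(\M_1,\M_2)\ge\chi(\M_1,\M_2)\ge\max\{\chi(\M_1),\chi(\M_2)\}.
\end{equation}

\begin{definition}
Let $q$ be a function from $E$ to the positive integers. Consider the following
game, which starts with all the elements uncolored. In round $t=1,2,\dots$, an
adversary reveals a set $V_t$ of uncolored elements. We then choose a common
independent set $I_t\subseteq V_t$ of $\M_1,\M_2$, and its elements become
colored. The pair $\M_1,\M_2$ is \emph{on-line $q$-colorable} if we have a
strategy under which every element $e$ is revealed but not chosen in at most
$q(e)-1$ rounds.
\end{definition}

\begin{lemma}\label{lemma:online}
If $\M_1,\M_2$ is on-line $q$-colorable and $|L(e)|\ge q(e)$ for all $e\in E$,
then an $L$-coloring exists.
\end{lemma}
\begin{proof}
Number the colors. In round $t$, reveal the uncolored elements whose lists
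contain the $t$th color, and give this color to $I_t$. An element $e$ that stays
uncolored would be revealed but not chosen in $|L(e)|\ge q(e)$ rounds.
\end{proof}

\subsection{Basics of matroids}

Let $\M$ be a matroid on a set $U$ with rank function $\rk$. Recall that $\rk$
is monotone and submodular. For $Z\subseteq Y\subseteq U$, the minor
$(\M|Y)/Z$ is the matroid on $Y\setminus Z$ in which a set $X$ has rank
$\rk(X\cup Z)-\rk(Z)$.

\begin{lemma}[{See \cite[Proposition~3.1.7]{Oxley11}}]\label{lemma:contraction}
Let $Z\subseteq Y\subseteq U$, and let $B$ be a base of $\M|Z$. A set
$I\subseteq Y\setminus Z$ is independent in $(\M|Y)/Z$ exactly when $I\cup B$ is
independent in $\M$.
\end{lemma}

\begin{lemma}[{Edmonds~\cite{Edmonds65}; see \cite[Chapter~42]{Schrijver03}}]
\label{lemma:Edmonds}
For every positive integer $k$, the maximum size of a union of $k$ independent
sets of $\M$ is
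\begin{equation*}
\min\{k\cdot\rk(X)+|U\setminus X| \mid X\subseteq U\}.
\end{equation*}
In particular, $U$ can be partitioned into $k$ possibly empty independent sets
if and only if $|X|\le k\cdot\rk(X)$ for all $X\subseteq U$. Given an
independence oracle, independent sets attaining the maximum can be found in
polynomial time.
\end{lemma}

\subsection{Gammoids}

A matroid $\M$ on $U$ is a \emph{gammoid} if there are a directed graph $D$ on a
vertex set $V\supseteq U$ and a set $S\subseteq V$ with the following property.
A set $I\subseteq U$ is independent if and only if $D$ has $|I|$ vertex-disjoint
directed paths from $I$ to $S$. Paths consisting of one vertex are allowed.
In statements on running time, a gammoid is given by $D$ and $S$.

\begin{definition}
A \emph{frame} of a matroid $\M$ on $U$ is a bipartite graph $H$ with sides $A$
and $X\supseteq U$ such that a set $I\subseteq U$ is independent in $\M$ if and
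only if some matching of $H$ covers $A$ and avoids $I$. The vertices in $A$ are
called \emph{anchors}.
\end{definition}

The next lemma is known. We include its short proof.

\begin{lemma}[Ingleton and Piff~\cite{IngletonP73}]\label{lemma:frame}
Every gammoid has a frame.
\end{lemma}
\begin{proof}
Let $X\coloneqq V$, and let $A$ consist of a new vertex $v^+$ for each
$v\in V\setminus S$. Join $v^+$ to $v$, and also to every $w$ such that $vw$ is
an arc of $D$.

Suppose that $D$ has $|I|$ disjoint paths from $I$ to $S$. Cut each of them at
its first vertex in $S$. For $v\in V\setminus S$, match $v^+$ to the successor of
$v$ if $v$ lies on one of the paths, and to $v$ otherwise. This is a matching
that covers $A$. It avoids the initial vertices of the paths, which form $I$.

Conversely, a matching that covers $A$ and avoids $I$ defines an injection
$\sigma\colon V\setminus S\to V\setminus I$ such that $\sigma(v)$ is either $v$
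or an out-neighbor of $v$. For each $e\in I$, follow the sequence
$e,\sigma(e),\sigma(\sigma(e)),\dots$ as long as it is defined. Since $\sigma$ is
injective and its image is disjoint from $I$, no vertex occurs twice in these
sequences taken together. Hence they are disjoint directed paths, and each of
them ends in $S$.
\end{proof}

\begin{lemma}\label{lemma:frame_minor}
Let $H$ be a frame of $\M$, let $Z\subseteq Y\subseteq U$, and let $B$ be a base
of $\M|Z$. Then deleting the vertices in $B$ from $H$ gives a frame of
$(\M|Y)/Z$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:contraction}, a set $I\subseteq Y\setminus Z$ is independent
in the minor if and only if some matching of $H$ covers $A$ and avoids
$I\cup B$.
\end{proof}

\subsection{Stable matchings}

A \emph{ranked graph} is a bipartite graph $G$ together with a linear order on
the edges incident to $v$, for each vertex $v$. We write $\pos_G(v,f)$ for the
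position of an edge $f$ in the order at $v$, where the first edge has position
$1$. The \emph{load} of an edge $f$ with ends $u,v$ is
\begin{equation*}
\load_G(f)\coloneqq\pos_G(u,f)+\pos_G(v,f)-1.
\end{equation*}
Every load is at least $1$.

\begin{definition}
Let $F$ be a set of edges of a ranked graph. A matching $\mu\subseteq F$ is
\emph{stable in $F$} if every edge $f\in F\setminus\mu$ has an end $v$ such that
some edge of $\mu$ precedes $f$ in the order at $v$.
\end{definition}

This is the special case of the stable common independent sets of
\cite{Fleiner03,Kamiyama26} in which both matroids are partition matroids and
there are no ties.

\begin{lemma}[{Gale and Shapley~\cite{GaleS62}; see \cite{Fleiner03} for parallel edges}]
\label{lemma:GS}
For every set $F$ of edges of a ranked graph, a matching that is stable in $F$
exists and can be found in polynomial time.
\end{lemma}

We also need the following known choice of the orders. We include a proof,
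which shows that the orders can be computed efficiently.

\begin{lemma}[Borodin, Kostochka, and Woodall~\cite{BorodinKW97}]
\label{lemma:ranking}
Every bipartite graph $G$ can be ranked in polynomial time so that
$\load_G(f)\le\max\{\deg_G(u),\deg_G(v)\}$ for every edge $f$ with ends $u,v$.
\end{lemma}
\begin{proof}
We use induction on the number of edges. We may assume that $G$ has an edge and
no isolated vertex. Let $P,Q$ be its sides, where $|P|\ge|Q|$. For
$Z\subseteq P$, let $\Gamma(Z)$ be the set of neighbors of $Z$.

We first find a non-empty set $Z\subseteq P$ and a perfect matching $\nu$ between
$Z$ and $\Gamma(Z)$. Take a maximum matching $\nu'$. If it covers $P$, then it is
perfect, and we take $Z\coloneqq P$ and $\nu\coloneqq\nu'$. Otherwise, let
$p\in P$ be an uncovered vertex, and let $Q'$ be the set of vertices of $Q$
that are reachable from $p$ by $\nu'$-alternating paths. The set $Q'$ is
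non-empty since $p$ is not isolated, and it is covered by $\nu'$ since $\nu'$ is
maximum. Let $\nu$ consist of the edges of $\nu'$ that cover $Q'$, and let $Z$ be
the set of their ends in $P$. Every vertex of $Z$ is reachable from $p$, and
hence $\Gamma(Z)=Q'$.

Rank $G-\nu$ by induction. Then insert each edge of $\nu$ in the first position
at its end in $Z$ and in the last position at its end in $\Gamma(Z)$.
Consider an edge $f$ with ends $u\in P$ and $v\in Q$. If $f\in\nu$, then its load
is $\deg_G(v)$. If $f\notin\nu$ and $u\in Z$, then the insertion increases the
load of $f$ by one, and it increases the degrees of both $u$ and $v$ by one.
If $u\notin Z$, then the load of $f$ does not change, and no degree decreases.
The bound holds in each case.
\end{proof}

\section{Algorithm}

From now on, $\M_1$ and $\M_2$ are gammoids, unless stated otherwise.

\subsection{Subroutines}

We first split a loopless matroid $\M$ on $E$ into minors according to density.
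For each integer $k\ge0$ and each $X\subseteq E$, put
\begin{equation*}
\varphi_k(X)\coloneqq k\cdot\rk(X)+|E\setminus X|.
\end{equation*}
This function is submodular, so its minimizers are closed under intersection.
Let $Z_k$ be the smallest minimizer. An element $e$ lies outside $Z_k$ exactly
when some minimizer does not contain it. For $k\ge1$, this happens exactly when
deleting $e$ decreases the maximum in Lemma~\ref{lemma:Edmonds}. Hence $Z_k$ can
be computed in polynomial time. In the language of \cite{Kamiyama26}, $Z_k$ is
the critical subset of the free matroid and the union of $k$ copies of $\M$.

\begin{lemma}\label{lemma:chain}
We have $E=Z_0\supseteq Z_1\supseteq Z_2\supseteq\cdots$, and $Z_k=\emptyset$
for all $k\ge\chi(\M)$.
\end{lemma}
\begin{proof}
The only minimizer of $\varphi_0$ is $E$. Let $k\ge1$. Since
$\varphi_k=\varphi_{k-1}+\rk$, where $\varphi_{k-1}$ is submodular and $\rk$ is
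monotone, we have
\begin{equation*}
\varphi_k(Z_k\cap Z_{k-1})+\varphi_{k-1}(Z_k\cup Z_{k-1})
\le\varphi_k(Z_k)+\varphi_{k-1}(Z_{k-1}).
\end{equation*}
As $Z_{k-1}$ minimizes $\varphi_{k-1}$, it follows that $Z_k\cap Z_{k-1}$
minimizes $\varphi_k$. Thus, $Z_k\subseteq Z_{k-1}$. If $k\ge\chi(\M)$, then
Lemma~\ref{lemma:Edmonds} gives $\varphi_k(X)\ge|E|=\varphi_k(\emptyset)$ for all
$X$, and so $Z_k=\emptyset$.
\end{proof}

\begin{definition}\label{definition:layer}
For $k\ge1$, let $T_k\coloneqq Z_{k-1}\setminus Z_k$. The \emph{$k$th layer} of
$\M$ is the matroid $\N_k\coloneqq(\M|Z_{k-1})/Z_k$ on $T_k$. The
\emph{density} $d_{\M}(e)$ of an element $e$ is the unique integer $k$ with
$e\in T_k$.
\end{definition}

By Lemma~\ref{lemma:chain}, $1\le d_{\M}(e)\le\chi(\M)$. For example, let $\M$ be
a partition matroid in which every class has capacity one. Then $Z_k$ is the
union of the classes with more than $k$ elements, and $d_{\M}(e)$ is the size of
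the class of $e$.

If the sets $T_k$ are regarded as ties, with higher density preferred, then the
direct sum of the layers is the matroid that \cite{Kamiyama26} associates with
these ties. Part (ii) below is the corresponding fact from that paper.

\begin{lemma}\label{lemma:layer}
The layers have the following properties.
\begin{description}
\item[(i)]
$T_k$ can be partitioned into $k$ possibly empty independent sets of $\N_k$.
\item[(ii)]
If $I\subseteq E$ and $I\cap T_k$ is independent in $\N_k$ for all $k\ge1$, then
$I$ is independent in $\M$.
\end{description}
\end{lemma}
\begin{proof}
For every $X\subseteq T_k$, we have
\begin{equation*}
0\le\varphi_k(Z_k\cup X)-\varphi_k(Z_k)
=k\big(\rk(Z_k\cup X)-\rk(Z_k)\big)-|X|.
\end{equation*}
Applying Lemma~\ref{lemma:Edmonds} to $\N_k$ gives (i).

For (ii), we show by downward induction on $k$ that $I\cap Z_k$ is independent
in $\M$. This is clear when $Z_k=\emptyset$. Suppose that it holds for some
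$k\ge1$, and extend $I\cap Z_k$ to a base $B$ of $\M|Z_k$. By
Lemma~\ref{lemma:contraction}, $(I\cap T_k)\cup B$ is independent, and this set
contains $I\cap Z_{k-1}$. The case $k=0$ is (ii).
\end{proof}

For $i\in\{1,2\}$, we write $T_{i,k}$, $\N_{i,k}$, and $d_i$ for the objects of
Definition~\ref{definition:layer} that belong to $\M_i$.
Algorithm~\ref{alg:graph} builds a ranked graph $G_0$ and a matching $W$ from the
layers. In it, the frames are taken to be pairwise vertex-disjoint. For
$e\in E$, we write $e_i$ for the vertex that represents $e$ in the frame of the
layer of $\M_i$ containing $e$.

\begin{algorithm}[ht]
\For{each $i\in\{1,2\}$ and each $k\ge1$ with $T_{i,k}\neq\emptyset$}
{
Construct a frame $H_{i,k}$ of $\N_{i,k}$, with anchors $A_{i,k}$ and other side
$X_{i,k}$.\\
Partition $T_{i,k}$ into independent sets $J_{i,k,1},\dots,J_{i,k,k}$ of
$\N_{i,k}$.\\
For each $j\in[k]$, find a matching $\nu_{i,k,j}$ of $H_{i,k}$ that covers
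$A_{i,k}$ and avoids $\{e_i\mid e\in J_{i,k,j}\}$.
}
Let $G_0$ be the graph on the vertices of all the frames that has a separate
copy of each edge of each matching $\nu_{i,k,j}$.\\
For each $e\in E$, add to $G_0$ an edge between $e_1$ and $e_2$, and call this
edge $e$.\\
Rank $G_0$ as in Lemma~\ref{lemma:ranking}.\\
Let $W$ be the union of the matchings $\nu_{i,k,1}$. Output $G_0$ and $W$.
\caption{Construction of $G_0$ and $W$}
\label{alg:graph}
\end{algorithm}

The frames exist by Lemmas~\ref{lemma:frame} and \ref{lemma:frame_minor}, and the
partitions exist by Lemma~\ref{lemma:layer}(i). Put
$A_i\coloneqq\bigcup_kA_{i,k}$ and $X_i\coloneqq\bigcup_kX_{i,k}$. The graph
$G_0$ is bipartite with sides $A_1\cup X_2$ and $X_1\cup A_2$, so
Lemma~\ref{lemma:ranking} applies. The matching $W$ covers all the anchors.
We call a copy of an edge of a frame an \emph{auxiliary edge}. Each auxiliary
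edge has exactly one anchor as an end, and no edge in $E$ is incident to an
anchor.

\begin{definition}
Let $G$ be a ranked graph on the vertex set of $G_0$ whose edges are auxiliary
edges and elements of $E$. We call $G$ \emph{admissible} if the following hold
for every frame $H_{i,k}$.
\begin{description}
\item[(A1)]
Each vertex in $A_{i,k}$ has degree exactly $k$ in $G$, and each vertex in
$X_{i,k}$ has degree at most $k$ in $G$.
\item[(A2)]
Each edge of $G$ incident to $A_{i,k}$ has load at most $k$.
\end{description}
\end{definition}

\begin{lemma}\label{lemma:initial}
$G_0$ is admissible, and $\load_{G_0}(e)\le\max\{d_1(e),d_2(e)\}$ for all
$e\in E$.
\end{lemma}
\begin{proof}
The auxiliary edges on the vertices of $H_{i,k}$ come from $k$ matchings, each of
which covers $A_{i,k}$. Thus, every anchor in $A_{i,k}$ has degree $k$, and every
vertex in $X_{i,k}$ is incident to at most $k$ auxiliary edges. A vertex in
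$X_{i,k}$ has a further edge only if it is $e_i$ for some $e\in T_{i,k}$, and then
$e$ is the only further edge. In this case $e\in J_{i,k,j}$ for some $j$, and
$\nu_{i,k,j}$ does not cover $e_i$. Hence the degree of $e_i$ is at most
$(k-1)+1=k$. This proves (A1). Both (A2) and the bound for $e\in E$ now follow
from Lemma~\ref{lemma:ranking}.
\end{proof}

\subsection{Main algorithm}

Algorithm~\ref{alg:main} is our strategy in the coloring game. The elements of
$E$ that are edges of $G_t$ are exactly those that are still uncolored after
round $t$.

\begin{algorithm}[ht]
Compute $G_0$ and $W$ by Algorithm~\ref{alg:graph}.\\
\For{$t=1,2,\dots$}
{
Receive a set $V_t$ of uncolored elements.\\
Obtain $G_t^+$ from $G_{t-1}$ by adding a new copy of each edge of $W$. Insert
this copy in the first position at its anchor and in the last position at its
other end.\\
Let $F_t$ consist of $V_t$ and all the auxiliary edges of $G_t^+$.\\
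Find a matching $\mu_t$ of $G_t^+$ that is stable in $F_t$.\\
Output $I_t\coloneqq\mu_t\cap E$.\\
Obtain $G_t$ from $G_t^+$ by deleting all the edges of $\mu_t$, keeping the
relative order of the remaining edges at each vertex.
}
\caption{On-line coloring of two gammoids}
\label{alg:main}
\end{algorithm}

The auxiliary edges that are deleted in a round need not be those that were
added in it. The next lemma says that admissibility is nevertheless preserved.

\begin{lemma}\label{lemma:key}
If $G_{t-1}$ is admissible, then the following hold.
\begin{description}
\item[(i)]
$\mu_t$ covers all the anchors.
\item[(ii)]
$G_t$ is admissible.
\item[(iii)]
Every $e\in E$ that is an edge of $G_t$ satisfies
$\load_{G_t}(e)\le\load_{G_{t-1}}(e)$, and the inequality is strict if
$e\in V_t$.
\end{description}
\end{lemma}

The proof is deferred to Section~\ref{section:key}.

\section{Correctness}

By Lemmas~\ref{lemma:initial} and \ref{lemma:key}(ii), all the graphs $G_t$ are
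admissible. Thus, Lemma~\ref{lemma:key} applies in every round.

\begin{lemma}\label{lemma:independent}
In every round $t$, the set $I_t$ is a common independent set of $\M_1,\M_2$
contained in $V_t$.
\end{lemma}
\begin{proof}
Since $\mu_t\subseteq F_t$, we have $I_t\subseteq V_t$. Fix a frame $H_{i,k}$.
By Lemma~\ref{lemma:key}(i), the edges of $\mu_t$ incident to $A_{i,k}$ are copies
of the edges of a matching of $H_{i,k}$ that covers $A_{i,k}$. For
$e\in I_t\cap T_{i,k}$, the edge of $\mu_t$ at $e_i$ is $e$ itself, so this
matching does not cover $e_i$. By the definition of a frame, $I_t\cap T_{i,k}$ is
independent in $\N_{i,k}$. Lemma~\ref{lemma:layer}(ii) now shows that $I_t$ is
independent in $\M_1$ and in $\M_2$.
\end{proof}

\begin{lemma}\label{lemma:rejections}
For each $e\in E$, there are at most $\load_{G_0}(e)-1$ rounds $t$ with
$e\in V_t\setminus I_t$.
\end{lemma}
\begin{proof}
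By Lemma~\ref{lemma:key}(iii), the load of $e$ never increases, and it decreases
in each such round. After such a round, $e$ is still an edge of the graph, so its
load is at least $1$.
\end{proof}

These lemmas give our main results.

\begin{theorem}\label{theorem:local}
Let $\M_1,\M_2$ be loopless gammoids on $E$, and let
$q(e)\coloneqq\max\{d_1(e),d_2(e)\}$. Then $\M_1,\M_2$ is on-line $q$-colorable,
by a strategy that takes polynomial time per round. In particular, if
$|L(e)|\ge q(e)$ for all $e\in E$, then an $L$-coloring exists and can be found in
polynomial time.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lemma:initial}, \ref{lemma:independent}, and
\ref{lemma:rejections}, Algorithm~\ref{alg:main} is a strategy as required.
Every non-empty layer has index at most $|E|$, so $G_0$ has polynomial size.
Each step of Algorithm~\ref{alg:graph} takes polynomial time by
Lemmas~\ref{lemma:Edmonds} and \ref{lemma:ranking} and a bipartite matching
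algorithm. By (A1), no graph $G_t$ has more edges than $G_0$. Hence each round
takes polynomial time by Lemma~\ref{lemma:GS}. The last statement follows from
Lemma~\ref{lemma:online} and its proof.
\end{proof}

\begin{theorem}\label{theorem:main}
Any two loopless gammoids $\M_1,\M_2$ on the same ground set satisfy
\begin{equation*}
\chi_{\ell}(\M_1,\M_2)=\chi(\M_1,\M_2)=\max\{\chi(\M_1),\chi(\M_2)\}.
\end{equation*}
\end{theorem}
\begin{proof}
Since $d_i(e)\le\chi(\M_i)$ for all $e$ and $i$, Theorem~\ref{theorem:local} gives
$\chi_{\ell}(\M_1,\M_2)\le\max\{\chi(\M_1),\chi(\M_2)\}$. Together with
\eqref{eq:trivial}, this proves the theorem.
\end{proof}

\subsection{Further consequences}

A different ranking of $G_0$ gives a second local bound. When $\M_2$ is the free
matroid and $c_2$ is identically $1$, it is the bound of \cite{LasonL17} for the
single gammoid $\M_1$.

\begin{theorem}\label{theorem:sum}
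Let $\M_1,\M_2$ be loopless gammoids on $E$. For $i\in\{1,2\}$, let
$c_i\colon E\to[k_i]$ be a map such that $c_i^{-1}(j)$ is independent in $\M_i$
for all $j\in[k_i]$. Then $\M_1,\M_2$ is on-line $(c_1+c_2-1)$-colorable.
\end{theorem}
\begin{proof}
In Algorithm~\ref{alg:graph}, treat $\M_i$ itself as its only layer, with
$k=k_i$ and $J_{i,k,j}=c_i^{-1}(j)$. Condition (A1) holds as in
Lemma~\ref{lemma:initial}. We rank $G_0$ as follows. Give the label $j$ to the
copies of the edges of $\nu_{i,k,j}$, and give an edge $e\in E$ the label $c_i(e)$
at its end $e_i$. The labels at each vertex are distinct, because
$\nu_{i,k,c_i(e)}$ does not cover $e_i$. Order the edges by decreasing label at
the anchors, and by increasing label at the other vertices.

An auxiliary edge with label $j$ in the frame of $\M_i$ has position $k_i+1-j$ at
its anchor and position at most $j$ at its other end. Hence (A2) holds.
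Similarly, $\load_{G_0}(e)\le c_1(e)+c_2(e)-1$ for $e\in E$. The proofs of
Lemmas~\ref{lemma:key}, \ref{lemma:independent}, and \ref{lemma:rejections} apply
to this admissible graph, and Lemma~\ref{lemma:layer}(ii) is not needed since
there is only one layer.
\end{proof}

A family of sets is \emph{laminar} if any two of its members are disjoint or
nested. The following special case of Theorem~\ref{theorem:main} can be stated
without matroids.

\begin{corollary}
Let $\mathcal{F}_1,\mathcal{F}_2$ be laminar families of non-empty subsets of $E$,
and let every element have a list of $k$ colors. Then the elements can be
colored from their lists so that no color appears more than
$\lceil|Y|/k\rceil$ times in any set $Y\in\mathcal{F}_1\cup\mathcal{F}_2$.
\end{corollary}
\begin{proof}
Let $\M_i$ be the laminar matroid in which $I$ is independent if and only if
$|I\cap Y|\le\lceil|Y|/k\rceil$ for all $Y\in\mathcal{F}_i$. It is a loopless
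gammoid. Order $E$ so that every member of $\mathcal{F}_i$ is an interval, and
assign $k$ colors cyclically along this order. This shows that
$\chi(\M_i)\le k$, and Theorem~\ref{theorem:main} applies.
\end{proof}

Among binary matroids, Theorem~\ref{theorem:main} cannot be extended to any
larger minor-closed class. Let $\M(K_4)$ be the graphic matroid of the complete
graph on four vertices.

\begin{corollary}
For a minor-closed class $\mathcal{C}$ of binary matroids, the following are
equivalent.
\begin{description}
\item[(i)]
$\chi_{\ell}(\M,\N)=\max\{\chi(\M),\chi(\N)\}$ for every loopless
$\M\in\mathcal{C}$ and every loopless gammoid $\N$ on the same ground set.
\item[(ii)]
$\M(K_4)\notin\mathcal{C}$.
\end{description}
\end{corollary}
\begin{proof}
A binary matroid with no $\M(K_4)$-minor is a gammoid
(see \cite[Section~10.4]{Oxley11}). Thus, (ii) implies (i) by
Theorem~\ref{theorem:main}. For the converse, we use a standard example. Let
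$\M=\M(K_4)$, and let $\N$ be the partition matroid that allows one edge from each
of the three perfect matchings of $K_4$. Then $\chi(\M)=\chi(\N)=2$. The common
independent sets of size three are the four stars, and no two stars are
edge-disjoint. Hence $\chi_{\ell}(\M,\N)\ge\chi(\M,\N)\ge3$.
\end{proof}

\section{Proof of Lemma~\ref{lemma:key}}
\label{section:key}

Fix a round $t$ such that $G_{t-1}$ is admissible. We abbreviate
\begin{equation*}
G\coloneqq G_{t-1},\ \ G^+\coloneqq G_t^+,\ \ G'\coloneqq G_t,\ \
F\coloneqq F_t,\ \ \mu\coloneqq\mu_t.
\end{equation*}
The edges of $G^+$ that are not in $G$ are called \emph{new}. They form a
matching that covers all the anchors.

\begin{claim}\label{claim:refill}
In $G^+$, each anchor in $A_{i,k}$ has degree $k+1$, and each edge incident to it
has load at most $k+1$. Each edge $e\in E$ of $G$ has the same load in $G^+$ as
in $G$.
\end{claim}
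\begin{proof}
The statement on degrees follows from (A1). At a vertex that is not an anchor, a
new edge is inserted in the last position, so the positions of the old edges do
not change there. This proves the statement on $e\in E$, since neither end of
$e$ is an anchor.

Let $f$ be an edge of $G^+$ with ends $u\in A_{i,k}$ and $x\in X_{i,k}$. If $f$ is
not new, then its position increases by one at $u$ and does not change at $x$.
Hence $\load_{G^+}(f)\le k+1$ by (A2). If $f$ is new, then
$\pos_{G^+}(u,f)=1$ and $\pos_{G^+}(x,f)=\deg_G(x)+1$. Hence
$\load_{G^+}(f)=\deg_G(x)+1\le k+1$ by (A1).
\end{proof}

\begin{claim}\label{claim:cover}
The matching $\mu$ covers both ends of every new edge.
\end{claim}
\begin{proof}
Let $f$ be a new edge with ends $u\in A_{i,k}$ and $x\in X_{i,k}$.

Suppose that $\mu$ does not cover $u$. Let $g$ be the last edge at $u$ in $G^+$,
and let $y$ be its other end. By Claim~\ref{claim:refill}, we have
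$\pos_{G^+}(u,g)=k+1$ and $\load_{G^+}(g)\le k+1$. Hence $\pos_{G^+}(y,g)=1$.
The edge $g$ is auxiliary, so $g\in F\setminus\mu$. No edge of $\mu$ is incident
to $u$, and no edge precedes $g$ at $y$. This contradicts the stability of $\mu$.

Suppose that $\mu$ does not cover $x$. Then $f\in F\setminus\mu$. No edge of $\mu$
is incident to $x$, and no edge precedes $f$ at $u$. This again contradicts the
stability of $\mu$.
\end{proof}

\begin{claim}\label{claim:decrease}
Every edge $f$ of $G'$ satisfies $\load_{G'}(f)\le\load_{G^+}(f)$, and the
inequality is strict if $f\in F$.
\end{claim}
\begin{proof}
Deleting edges does not increase any position. If $f\in F\setminus\mu$, then some
edge of $\mu$ precedes $f$ at one of its ends. Deleting $\mu$ decreases the
position of $f$ at that end.
\end{proof}

Every anchor is an end of a new edge, so Claim~\ref{claim:cover} gives (i).

For (ii), consider the degrees first. An end of a new edge gains one edge in
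$G^+$, and by Claim~\ref{claim:cover} it loses one edge when $\mu$ is deleted.
Thus, it has the same degree in $G'$ as in $G$. This applies in particular to
every anchor. The other vertices gain no edge. Hence $G'$ satisfies (A1).
Next, let $f$ be an edge of $G'$ incident to $A_{i,k}$. It is auxiliary, so
$f\in F$. Claims~\ref{claim:refill} and \ref{claim:decrease} give
\begin{equation*}
\load_{G'}(f)\le\load_{G^+}(f)-1\le k.
\end{equation*}
Hence $G'$ satisfies (A2).

For (iii), let $e\in E$ be an edge of $G'$. The same two claims give
$\load_{G'}(e)\le\load_{G^+}(e)=\load_G(e)$. If $e\in V_t$, then $e\in F$, and the
inequality is strict. This proves Lemma~\ref{lemma:key}. \qed

\end{document}
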